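\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\zz}[1]{\langle #1\rangle}

\title[A formula for all FPL numbers]{Fully Packed Loop configurations with any link pattern: a constant term formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the number of Fully Packed Loop (FPL) configurations with an arbitrary link pattern as the constant term of one explicit product. The proof fills the valleys of a Dyck path by means of Jones--Wenzl projectors. We deduce that, when several arches are replaced by bundles of variable sizes, the generating function of FPL numbers is D-finite exactly when these arches are parallel. We also show that the real root conjecture of Fonseca and Nadeau extends to no loop weight greater than one.
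\end{abstract}

\maketitle

\section*{Introduction}

Let $A_\pi$ be the number of Fully Packed Loop configurations (FPLs) with link pattern $\pi$. The search for an expression of $A_\pi$ is what led to FPLs in a triangle, and then to their connection with Littlewood--Richardson coefficients~\cite{Nad}. Explicit answers are known for patterns made of three or four bundles of nested arches~\cite{DFZJZ,DFZ}. If a single arch is replaced by a bundle of $m$ arches, then $A_\pi$ is a polynomial in $m$~\cite{Zuber,CKLN,Aigner}.

For a general pattern one can use the theorem of Cantini and Sportiello~\cite{CS}, which identifies $A_\pi$ with a value of a polynomial solution of the quantum Knizhnik--Zamolodchikov ($q$KZ) equation. Di Francesco and Zinn-Justin~\cite{DFZJ2} found constant term formulas for this solution, but in another basis. Returning to link patterns requires the inversion of a matrix of Catalan size, and the lack of a general closed formula is pointed out in~\cite[Section 4]{FZJ}. The solution can also be obtained by applying one divided difference operator for each box of a Ferrers diagram~\cite{KL,dGP}. Our main result (Theorem~\ref{th:main}) is the following.
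\smallskip

\emph{For every link pattern $\pi$, the number $A_\pi$ is the constant term of an explicit product, with one factor for each valley of the Dyck path of $\pi$.}
\smallskip

A valley with sides $a$ and $b$ needs only $\min(a,b)$ variables. This allows us to treat any number of growing bundles, and we find a dichotomy (Theorem~\ref{th:bundles}): the generating function is D-finite if the bundles are parallel, and is not D-finite otherwise. The formula holds for every loop weight $\tau$, with FPLs corresponding to $\tau=1$. As a second application we show that the real root conjecture of~\cite{FN} becomes false as soon as $\tau>1$ (Theorem~\ref{th:roots}). We do not settle that conjecture at $\tau=1$.

Several ideas in the proof come from earlier work. The order in which valleys are filled is that of Zelevinsky's small resolutions~\cite{Zel}. Lemma~\ref{lem:patterns} is a form of the factorization of the canonical basis into Jones--Wenzl projectors, due to Frenkel and Khovanov~\cite{FK,FKK}. For patterns with one valley, Knutson and Zinn-Justin~\cite{KZJ} obtained the $q$KZ solution as a pushforward over a Grassmannian.

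Section~\ref{sec:prelim} contains the definitions and the statements. In Section~\ref{sec:ingredients} we establish a recurrence which removes one valley. The three theorems are proved in Section~\ref{sec:formula}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{FPL configurations and link patterns}

Take the square grid with $n^2$ vertices, select every second external edge starting with the highest one on the left side, and number the selected edges from $1$ to $2n$ counterclockwise. An \emph{FPL} of size $n$ is a subgraph which uses exactly these external edges and in which all $n^2$ vertices have degree two. Its paths join the selected edges in $n$ noncrossing pairs, called \emph{arches}, which form its \emph{link pattern}. A \emph{little arch} joins two consecutive points. Wieland~\cite{Wie} proved that $A_\pi$ is invariant under rotation of $\pi$.

We write a link pattern as a Dyck word, with $0$ at the smaller end of each arch and $1$ at the larger end. Let $\Dn$ be the set of these words. Let $\lambda(\pi)$ be the Ferrers diagram whose boxes are the pairs $i<j$ with $(\pi_i,\pi_j)=(1,0)$. We denote its number of boxes by $d(\pi)$ and the product of its hook lengths by $H_{\lambda(\pi)}$.

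\subsection{Valleys and blocks}

Factor $\pi\in\Dn$ into nonempty runs:
\[
\pi=0^{b_0}\,(1^{a_1}0^{b_1})\cdots(1^{a_r}0^{b_r})\,1^{a_{r+1}}.
\]
The $r$ factors in parentheses are the \emph{valleys} of $\pi$. The \emph{blocks} $B_0,\ldots,B_{r+1}$ are the sets of positions of the first run, of the successive valleys, and of the last run. No little arch lies inside a block.

\begin{defi}
The $j$th valley is \emph{admissible} if $a_j\leq b_{j-1}$ and $b_j\leq a_{j+1}$. To \emph{fill} it is to replace the factor $1^{a_j}0^{b_j}$ by $0^{b_j}1^{a_j}$.
\end{defi}

Filling gives a Dyck word with $r-1$ valleys. The block $B_j$ disappears: its first $b_j$ positions join $B_{j-1}$ and the others join $B_{j+1}$. The diagram $\lambda(\pi)$ loses a rectangle with sides $a_j$ and $b_j$.

If $r\geq1$ there is always an admissible valley. Indeed $a_1\leq b_0$, so there is a largest $j\leq r$ with $a_j\leq b_{j-1}$. If $j<r$ then $b_j<a_{j+1}$ by maximality, and if $j=r$ then $b_j\leq a_{j+1}$ because $\pi$ is a Dyck word. Hence $r$ admissible fillings take $\pi$ to $0^n1^n$.

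\subsection{The $q$KZ polynomials}
\label{sub:qkz}

Let $q$ be an indeterminate and $\tau=-q-q^{-1}$. The Temperley--Lieb generators $e_1,\ldots,e_{2n-1}$ act on linear combinations of link patterns. If $\{i,i+1\}$ is an arch of $\pi$, then $e_i\pi=\tau\pi$. Otherwise $e_i\pi$ is obtained by joining $i$ to $i+1$ and joining their former partners. Set
\[
K(z,z')=\frac{qz-q^{-1}z'}{q-q^{-1}},\qquad
\Delta_K(B)=\prod_{i<j\text{ in }B}K(z_i,z_j).
\]
Let $s_i$ exchange $z_i$ and $z_{i+1}$, and define an operator on polynomials by
\[
E_i\,g=\frac{1}{z_i-z_{i+1}}\,(1-s_i)\big((qz_{i+1}-q^{-1}z_i)\,g\big).
\]
The \emph{$q$KZ solution} is a vector $\Psi=\sum_{\pi\in\Dn}\Psi_\pi\,\pi$ of polynomials in $z_1,\ldots,z_{2n}$. We use the following known properties; see \cite{DFZJ1,DFZJ2} and \cite[Sections 3 and 4]{FZJ}.
\begin{enumerate}[(Q1)]
\item $e_i\Psi=E_i\Psi$ for $1\leq i<2n$, where $E_i$ acts on each component.
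\item $\Psi_{0^n1^n}=\Delta_K(\{1,\ldots,n\})\,\Delta_K(\{n+1,\ldots,2n\})$.
\item The value $\psi_\pi(\tau):=\Psi_\pi(1,\ldots,1)$ is a polynomial in $\tau$, and $\psi_\pi(1)=A_\pi$ by~\cite{CS}.
\item There is a polynomial $\psi_\pi(\tau,t)$ such that $\psi_\pi(\tau,m)=\psi_{0^m\pi1^m}(\tau)$ for all integers $m\geq0$. Its leading term in $t$ is $(\tau t)^{d(\pi)}/H_{\lambda(\pi)}$.
\end{enumerate}

\subsection{The main theorem}
\label{sub:main}

An \emph{alphabet} is a formal linear combination, with integer coefficients, of variables and of the letter zero. We write $\zz{c}$ for $c$ copies of the letter zero. In a product over an alphabet, the coefficients are used as exponents. Put
\[
\kappa(x,y)=1+\tau y+xy,\qquad
\kappa(X,Y)=\prod_{x\in X}\prod_{y\in Y}\kappa(x,y).
\]
For instance $\kappa(\zz{3}-u,\,v)=(1+\tau v)^3/(1+\tau v+uv)$, and $\kappa(X,\zz{c})=1$ for every $X$.

Let $\pi$ have $r$ valleys. Attach the alphabet $\zz{|B_j|}$ to each block $B_j$, and perform the following step for $s=1,\ldots,r$.

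Choose an admissible valley $1^a0^b$ of the current word. Let $W$ be its alphabet, and let $L,R$ be the alphabets of the blocks to its left and right. Then do either one of the following.
\begin{enumerate}[(i)]
\item Let $U$ consist of $b$ new variables, put $V=W-U$, and define
\[
\Theta_s=\frac{\kappa(L,U)\,\kappa(V,R)}{b!\,\prod_{u\in U}u^{a}}\cdot
\frac{\prod_{u\neq u'\in U}(1-u'/u)}{\prod_{u\in U}\prod_{w\in W}(1-w/u)}.
\]
\item Let $V$ consist of $a$ new variables, put $U=W-V$, and define
\[
\Theta_s=\frac{\kappa(L,U)\,\kappa(V,R)}{a!\,\prod_{v\in V}(-v)^{b}}\cdot
\frac{\prod_{v\neq v'\in V}(1-v'/v)}{\prod_{v\in V}\prod_{w\in W}(1-w/v)}.
\]
\end{enumerate}
The products over $u\neq u'$ and $v\neq v'$ run over ordered pairs. Finally fill the valley, and replace the three alphabets $L,W,R$ by the two alphabets $L+U$ and $V+R$.

We denote by $\CT$ the constant term in all the variables. Negative powers of $\kappa(x,y)$ are expanded as power series in $x,y$, and negative powers of $1-w/u$ as power series in $w/u$. Equivalently, $\CT$ is the mean value on a torus where the variables of step $s$ have modulus $\varepsilon_s$, with $0<\varepsilon_1<\cdots<\varepsilon_r$ small.

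\begin{thm}
\label{th:main}
For every $\pi\in\Dn$ and all choices made above,
\[
\psi_\pi(\tau)=\CT\;\Theta_1\Theta_2\cdots\Theta_r .
\]
In particular $A_\pi$ is this constant term at $\tau=1$. The polynomial $\psi_\pi(\tau,t)$ is given by the same formula, with the alphabet of $B_0$ changed to $\zz{|B_0|+t}$.
\end{thm}

For example, take $\pi=010101$, fill from left to right, and use form (i) twice. We get
\[
\psi_\pi(\tau,t)=\CT\,\frac{(1+\tau u)^{t+1}}{u}\cdot
\frac{(1+\tau v)^{t+1}(1+\tau v+uv)(1-u/v)}{v^2},
\]
which equals $(t+1)(2t^2+7t+12)/6$ at $\tau=1$.

\subsection{Bundles and real roots}

Draw $\pi$ in a disc and fix distinct arches $\alpha_1,\ldots,\alpha_k$ of $\pi$. Call them \emph{parallel} if, among any three of them, one separates the other two. For $\mathbf m\in\mathbb Z_{\geq1}^k$, let $\pi[\mathbf m]$ be obtained by replacing each $\alpha_i$ by a bundle of $m_i$ nested arches. Recall that a power series is \emph{D-finite} if its partial derivatives span a finite-dimensional space over the rational functions.

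\begin{thm}
\label{th:bundles}
The series $\sum_{\mathbf m}A_{\pi[\mathbf m]}\,y_1^{m_1}\cdots y_k^{m_k}$ is D-finite if and only if $\alpha_1,\ldots,\alpha_k$ are parallel. If they are not parallel, then $A_{\pi[m,\ldots,m]}\geq(3/2)^{m^2}$ for all $m\geq1$.
\end{thm}

Fonseca and Nadeau~\cite[Conjecture 3.5]{FN} conjectured that every real root of $\psi_\pi(1,t)$ is a negative integer. The next result shows that the value $1$ cannot be increased.

\begin{thm}
\label{th:roots}
Let $\tau>1$ be real, and let $\pi=01\,0^N1^N\,01$. For all sufficiently large $N$, the polynomial $t\mapsto\psi_\pi(\tau,t)$ has a root in the interval $(-2,-3/2)$.
\end{thm}

\section{Ingredients of the proof}
\label{sec:ingredients}

Throughout this section $1^a0^b$ is an admissible valley of $\pi$, its block is $B$, and $\pi'$ is the word obtained by filling it. Since $q$ is an indeterminate, the algebra generated by the $e_i$ with $i,i+1\in B$ contains the \emph{Jones--Wenzl projector} $P$~\cite{Wen}. This element is the sum of $1$ and a linear combination of nonempty products of these $e_i$, and it satisfies $e_iP=Pe_i=0$ for each of them. We compute the component $(P\Psi)_{\pi'}$ in two ways.

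\subsection{The projector on link patterns}

\begin{lemma}
\label{lem:patterns}
We have $(P\Psi)_{\pi'}=c_{a,b}\,\Psi_\pi$, where the scalar $c_{a,b}$ depends only on $a$ and $b$.
\end{lemma}

\begin{proof}
Let $\rho$ be a link pattern such that $\pi'$ occurs in $P\rho$. We show that $\rho=\pi$.

If $\rho$ had a little arch $\{i,i+1\}\subseteq B$, then $P\rho=\tau^{-1}Pe_i\rho=0$. So no arch of $\rho$ has both ends in $B$, and the partners of the points of $B$ form a set $T$ of $a+b$ points outside $B$. Moreover every arch of $\rho$ that avoids $B$ is an arch of $\pi'$.

Label the points to the left of $B$ by $-1,-2,\ldots$ and those to its right by $+1,+2,\ldots$, moving away from $B$. By admissibility, the factor of $\pi'$ between the points $-a$ and $+b$ is $0^{a+b}1^{a+b}$.

Suppose that $-k\notin T$ for some $1\leq k\leq a$. The arch of $\rho$ at $-k$ avoids $B$, so it is the arch of $\pi'$ at $-k$. Its other end is therefore the $(b+k)$th letter $1$ of the factor, and lies outside $B$; this is the point $+(b+k-a)$. This arch encloses $B$, hence also $T$. Thus
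\[
|T|\leq(k-1)+(b+k-a-1)\leq a+b-2,
\]
a contradiction. So $T$ contains $-a,\ldots,-1$, and by symmetry it contains $+1,\ldots,+b$. This accounts for all of $T$.

It follows that $\rho$ reads $0^a1^a0^b1^b$ between $-a$ and $+b$, and has the arches of $\pi'$ elsewhere. Hence $\rho=\pi$. The coefficient of $\pi'$ in $P\pi$ is computed inside this factor, so it depends only on $a$ and $b$.
\end{proof}

\subsection{The projector on polynomials}

For an interval $C$ of positions, let
\[
\partial_C\,g=\sum_{\sigma\in\mathfrak S(C)}\sigma\left(\frac{g}{\prod_{i<j\text{ in }C}(z_i-z_j)}\right).
\]
This operator preserves polynomials, and is linear over those that are symmetric in the variables of $C$. It kills any polynomial fixed by some $s_i$ with $i,i+1\in C$. By degree, $\gamma_{|C|}:=\partial_C\Delta_K(C)$ is a scalar. It is nonzero, because after clearing the denominators $q-q^{-1}$ it takes the value $|C|!$ at $q=1$.

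\begin{lemma}
\label{lem:sym}
If a polynomial $g$ satisfies $E_ig=0$ whenever $i,i+1\in C$, then $g/\Delta_K(C)$ is a polynomial, symmetric in the variables of $C$.
\end{lemma}

\begin{proof}
The equation $E_ig=0$ says that $K(z_{i+1},z_i)\,g$ is fixed by $s_i$. Then so is $g/K(z_i,z_{i+1})$, and so is $g/\Delta_K(C)$. This quotient is thus a symmetric rational function. Its poles lie among the hyperplanes $K(z_i,z_j)=0$ with $i<j$. By symmetry, such a pole would give another one along $K(z_j,z_i)=0$, which is not in this list.
\end{proof}

If $\{i,i+1\}$ is not an arch of $\pi$, then $E_i\Psi_\pi=(e_i\Psi)_\pi=0$. So for every link pattern we can write
\begin{equation}
\label{eq:F}
\Psi_\pi=F_\pi\cdot\prod_j\Delta_K(B_j),
\end{equation}
where $F_\pi$ is a polynomial, symmetric in the variables of each block.

\begin{lemma}
\label{lem:poly}
We have $(P\Psi)_{\pi'}=\gamma_{a+b}^{-1}\,\Delta_K(B)\,\partial_B\Psi_{\pi'}$.
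\end{lemma}

\begin{proof}
The $E_i$ act on coefficients and the $e_j$ on link patterns, so they commute. For $i,i+1\in B$, property (Q1) gives $E_iP\Psi=PE_i\Psi=Pe_i\Psi=0$. By Lemma~\ref{lem:sym}, $(P\Psi)_{\pi'}=\Delta_K(B)\,S$ with $S$ symmetric in the variables of $B$.

Next consider a nonempty product $x\,e_i$ of these generators. Then $x\,e_i\Psi=E_i\,x\Psi$ has components fixed by $s_i$, so it is killed by $\partial_B$. Hence $\partial_BP\Psi=\partial_B\Psi$. The component at $\pi'$ reads $\gamma_{a+b}S=\partial_B\Psi_{\pi'}$.
\end{proof}

\subsection{A recurrence}

Introduce variables $x_i$ by $z_i=(1-q^{-1}x_i)/(1-qx_i)$. A direct computation gives
\begin{equation}
\label{eq:change}
K(z_i,z_j)=\frac{\kappa(x_i,x_j)}{(1-qx_i)(1-qx_j)},\qquad
\frac{z_i-z_j}{q-q^{-1}}=\frac{x_i-x_j}{(1-qx_i)(1-qx_j)}.
\end{equation}
Define
\[
f_\pi=F_\pi\cdot\prod_j\prod_{i\in B_j}(1-qx_i)^{\,n-|B_j|},
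\]
viewed as a function of one set of $x$-variables for each block. Since $K(1,1)=1$, its value at $x=0$ is $\psi_\pi(\tau)$. By (Q2) we have $f_{0^n1^n}=1$.

\begin{prop}
\label{prop:rec}
Let $W$ be the set of $x$-variables of $B$, and let $L,R$ be those of the two neighbouring blocks. Then
\begin{equation}
\label{eq:rec}
f_\pi(\ldots,L,W,R,\ldots)=
\sum_{\substack{U\sqcup V=W\\ |U|=b}}
\frac{\kappa(L,U)\,\kappa(V,R)}{\prod_{u\in U}\prod_{v\in V}(u-v)}\;
f_{\pi'}(\ldots,L+U,V+R,\ldots).
\end{equation}
\end{prop}

\begin{proof}
We first work with the $z$-variables, and use the same letters for the corresponding sets. Let $U_0$ be the first $b$ elements of $W$ and $V_0$ the last $a$. The two new blocks of $\pi'$ contribute to~\eqref{eq:F} the factors
\[
\Delta_K(L)\,K(L,U_0)\,\Delta_K(U_0)\quad\text{and}\quad
\Delta_K(V_0)\,K(V_0,R)\,\Delta_K(R).
\]
In $\partial_B\Psi_{\pi'}$, sum first over the permutations of $U_0$ and of $V_0$. This replaces $\Delta_K(U_0)\Delta_K(V_0)$ by $\gamma_b\gamma_a$ and leaves a sum over subsets. Comparing Lemmas~\ref{lem:patterns} and~\ref{lem:poly}, we obtain
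\[
\frac{c_{a,b}\,\gamma_{a+b}}{\gamma_a\gamma_b}\,F_\pi=
\sum_{U,V}\frac{K(L,U)\,K(V,R)}{\prod_{u\in U}\prod_{v\in V}(u-v)}\;
F_{\pi'}(\ldots,L+U,V+R,\ldots).
\]

Now apply~\eqref{eq:change} and express $F_{\pi'}$ through $f_{\pi'}$. On the right, the power of $(1-qx)^{-1}$ attached to a variable of $U$ is
\[
|L|-a+(n-|L|-b)=n-|W|,
\]
and the same holds for $V$. For a variable of $L$ the power is $b+(n-|L|-b)=n-|L|$, and for $R$ it is $n-|R|$. These are the powers in the definition of $f_\pi$. So the right side of~\eqref{eq:rec} equals $c'_{a,b}f_\pi$, for a scalar $c'_{a,b}$ depending only on $a$ and $b$.

To find this scalar, take $\pi=0^m\,0^a1^a0^b1^b\,1^m$, so that $f_{\pi'}=1$. Set the variables of $L$ and $R$ to zero. The right side of~\eqref{eq:rec} becomes the following polynomial in $W$:
\[
\sum_{U,V}\frac{\prod_{u\in U}(1+\tau u)^{m+a}}{\prod_{u\in U}\prod_{v\in V}(u-v)}.
\]
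At $W=0$ only the part of degree $ab$ of the numerator contributes. Its leading term in $m$ is
\[
\frac{(m\tau)^{ab}}{(ab)!}\Big(\sum_{u\in U}u\Big)^{ab}
=(m\tau)^{ab}\sum_{|\mu|=ab}\frac{s_\mu(U)}{H_\mu},
\]
where $s_\mu$ is the Schur polynomial. By the bialternant formula and Laplace expansion, for $|\mu|=ab$ the sum $\sum_{U,V}s_\mu(U)/\prod(u-v)$ is $1$ if $\mu$ is the rectangle $(a^b)$, and is $0$ otherwise. The leading term of the right side at $x=0$ is therefore $(m\tau)^{ab}/H_{(a^b)}$. By (Q4) this is also the leading term of $f_\pi(0)$. Hence $c'_{a,b}=1$.
\end{proof}

\section{The formula and its consequences}
\label{sec:formula}

\subsection{Proof of Theorem~\ref{th:main}}

By induction, \eqref{eq:rec} shows that each $f_\pi$ is a polynomial in $\tau$ and the $x_i$. We may therefore fix a complex value of $\tau$. Choose $\varepsilon>0$ with $|\tau|\varepsilon+\varepsilon^2<1$, so that $\kappa(x,y)\neq0$ for $|x|,|y|\leq\varepsilon$.

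We prove a more general statement by induction on $r$. Run the construction of Section~\ref{sub:main} starting with the alphabet $\sum_{i\in B_j}x_i$ on each block $B_j$. We claim that
\begin{equation}
\label{eq:general}
f_\pi(x)=\CT\;\Theta_1\cdots\Theta_r
\quad\text{whenever}\quad
\max_i|x_i|<\varepsilon_1<\cdots<\varepsilon_r<\varepsilon .
\end{equation}
For $r=0$ both sides equal $1$.

Let $r\geq1$, let $L,W,R$ be the alphabets of the first step, and suppose that this step has form (i). For a set $U$ of $b$ free variables, put
\[
H(U)=\kappa(L,U)\,\kappa(W-U,R)\cdot\CT_{2,\ldots,r}\,\Theta_2\cdots\Theta_r,
\]
where the mean is taken over the variables of the later steps only. This function is symmetric in $U$. It is holomorphic on a neighbourhood of the polydisc of radius $\varepsilon_1$, since none of its denominators vanishes there.

When $U$ is specialized to a subset of $W$, the alphabet $W-U$ becomes the complementary subset $V$. By the induction hypothesis, $H(U)$ is then the numerator $\kappa(L,U)\kappa(V,R)f_{\pi'}$ in~\eqref{eq:rec}. For distinct $x_i$, the residue theorem gives
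\[
\sum_{U\sqcup V=W}\frac{H(U)}{\prod_{u\in U}\prod_{v\in V}(u-v)}
=\frac1{b!}\oint\!\cdots\!\oint H(U)\,
\frac{\prod_{u\neq u'}(u-u')}{\prod_{u\in U}\prod_{w\in W}(u-w)}
\prod_{u\in U}\frac{du}{2\pi\mathrm i},
\]
with all contours $|u|=\varepsilon_1$. Since $|W|=a+b$, the right side is $\CT\,\Theta_1\cdots\Theta_r$. For form (ii) we integrate over $V$ instead, and changing each $u-v$ into $v-u$ produces the sign $(-1)^{ab}$. This proves~\eqref{eq:general} for distinct $x_i$, and then for all $x_i$ by continuity. Setting $x=0$ gives the formula for $\psi_\pi(\tau)$, and (Q3) gives the one for $A_\pi$.

Finally, a sequence of admissible fillings for $\pi$ is also admissible for $0^m\pi1^m$. The first and last alphabets each gain $\zz{m}$. The last alphabet only occurs as $R$, where zeros have no effect. The first only occurs as $L$, where they contribute powers $(1+\tau u)^{\pm m}$. The constant term is thus a polynomial in $m$, and we may replace $m$ by $t$.\qed

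\subsection{Proof of Theorem~\ref{th:bundles}}

Suppose first that the arches are parallel, and let $n$ be the size of $\pi$. By Wieland's theorem we may rotate $\pi$ and renumber the arches so that each $\alpha_i$ encloses $\alpha_{i+1}$. Cut the word $\pi[\mathbf m]$ after the last letter $0$ of the bundle replacing $\alpha_k$. The first part contains at most $n$ letters $1$, and the second at most $n$ letters $0$. So $\lambda(\pi[\mathbf m])$ contains no square of side $n+1$. Filling only shrinks the diagram. Consequently every valley $1^a0^b$ met in the construction satisfies
\[
\min(a,b)\leq n,\quad\text{whatever }\mathbf m\text{ is}.
\]

At each step, fill the leftmost admissible valley, and use form (i) if $b\leq a$ and form (ii) otherwise. The number $r$ of valleys does not depend on $\mathbf m$, and the run lengths are affine functions of $\mathbf m$. We can therefore partition $\mathbb Z_{\geq1}^k$ into finitely many sets $Q$, each consisting of the lattice points of a rational polyhedron, on which the order of the valleys, the forms used and the numbers of variables are constant. It suffices to treat one such $Q$.

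On $Q$, the only factors of $\Theta_1\cdots\Theta_r$ that depend on $\mathbf m$ are powers of $-1$, of the variables $u$, and of the $1+u$. Their exponents are affine in $\mathbf m$ with integer coefficients. List the variables as $u_1,\ldots,u_M$ in order of creation, and substitute $u_i=\xi_i\xi_{i+1}\cdots\xi_M$. This invertible monomial substitution preserves the constant term, and turns each $u_i/u_j$ with $i<j$ into an ordinary monomial. With $\xi=\xi_1\cdots\xi_M$, Theorem~\ref{th:main} now takes the form
\[
A_{\pi[\mathbf m]}=\big[\xi^{\,c(1+m_1+\cdots+m_k)}\big]\;G_0\,G_1^{m_1}\cdots G_k^{m_k}
\qquad(\mathbf m\in Q).
\]
Here $c$ is a fixed positive integer, large enough to clear all negative powers, and the $G_i$ are rational power series in $\xi_1,\ldots,\xi_M$.

The series $\sum_{\mathbf m\in Q}\mathbf y^{\mathbf m}$ is rational~\cite[Chapter 4]{Sta}. Hence both
\[
G_0\sum_{\mathbf m\in Q}\prod_i(y_iG_i)^{m_i}
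\qquad\text{and}\qquad
\xi^c\prod_i\frac1{1-y_i\xi^c}
\]
are rational power series. Their Hadamard product is
\[
\sum_{\mathbf m\in Q}A_{\pi[\mathbf m]}\,\mathbf y^{\mathbf m}\,\xi^{\,c(1+m_1+\cdots+m_k)}.
\]
By Lipshitz's theorems~\cite{Lip1,Lip2}, D-finite series are closed under Hadamard products, diagonals, and well-defined specializations. Setting all $\xi_i=1$ and summing over $Q$ shows that our series is D-finite.

For the converse we need a simple inequality.

\begin{lemma}
\label{lem:mono}
If $\hat\pi$ is obtained from $\pi\in\Dn$, $n\geq2$, by deleting a little arch, then $A_\pi\geq A_{\hat\pi}$.
\end{lemma}

\begin{proof}
By rotation we may assume that the little arch is $\{1,2n\}$. Index the vertices by (row, column), and place an FPL of size $n-1$ in rows and columns $2,\ldots,n$. Its external edges reach the vertices $(i,1)$ with $i$ even and the vertices $(1,j)$ with $j\geq3$ odd. Add the selected external edges of the first row and column, the edge from $(1,1)$ to $(1,2)$, the edges from $(i,1)$ to $(i+1,1)$ for even $i<n$, and the edges from $(1,j)$ to $(1,j+1)$ for odd $j$ with $3\leq j<n$. The result is an FPL of size $n$. It has a new little arch at the corner, and the old paths are only prolonged. This map is injective.
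\end{proof}

The arches of a link pattern are the edges of a tree whose vertices are the regions of the disc. Little arches, including $\{1,2n\}$, are the edges ending at leaves. By Lemma~\ref{lem:mono}, passing to a subtree does not increase $A_\pi$.

If the $\alpha_i$ are not parallel, three of them lie on three different branches at some vertex. The tree of $\pi[m,\ldots,m]$ then contains three paths of length $m$ meeting at this vertex. For the pattern made of three bundles of $m$ arches, FPLs are counted by plane partitions in a cube of side $m$~\cite{DFZJZ}. So
\[
A_{\pi[m,\ldots,m]}\;\geq\;\prod_{i,j=1}^m\frac{m+i+j-1}{i+j-1}\;\geq\;(3/2)^{m^2}.
\]
If the series were D-finite, its diagonal would be too. The numbers $A_{\pi[m,\ldots,m]}$ would then satisfy a linear recurrence with polynomial coefficients, and would be at most $e^{O(m\log m)}$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{th:roots}}

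The word $\pi=01\,0^N1^N\,01$ has the two valleys $10^N$ and $1^N0$. Fill the second one first, using form (i) with one variable $u$. The alphabets become $\zz{t+1}$, $\zz{N+1}+u$ and $\zz{N+2}-u$. Fill the remaining valley $10^{N+1}$ using form (ii) with one variable $v$. Theorem~\ref{th:main} gives
\[
\psi_\pi(\tau,t)=\CT\;\frac{(1+\tau u)^{N+t+2}\,(1+\tau v)^{-t-1}}
{u^N\,(-v)^{N+1}\,(1+\tau u+uv)\,(1-u/v)}.
\]
Expand $(1+\tau u+uv)^{-1}=\sum_{l\geq0}(-uv)^l(1+\tau u)^{-l-1}$. The terms with $l>N$ have no constant term in $u$. Putting $j=N-l$ and rescaling $u$ and $v$, we get
\[
\psi_\pi(\tau,t)=\sum_{j=0}^N\tau^{2j+1}S_j(t),\qquad
S_j(t)=\CT\;\frac{(1+u)^{j+t+1}(1+v)^{-t-1}}{u^j\,(-v)^{j+1}\,(1-u/v)}.
\]

At $t=-1$ all powers of $v$ are negative. We also have $(1+u)-(1+v)=-v(1-u/v)$. These two remarks give
\begin{equation}
\label{eq:S}
S_j(-1)=0,\qquad S_j(t)-S_j(t-1)=\binom{t+j}{j}^2 .
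\end{equation}
In particular $S_0(t)=t+1$, and $S_j(-2)=0$ for $j\geq1$. Hence $\psi_\pi(\tau,-2)=-\tau<0$.

We claim that for $j\geq1$,
\begin{equation}
\label{eq:contig}
(4j+2)\,S_j(t)-j\,S_{j-1}(t)=(2t+3j+2)\binom{t+j}{j}^2 .
\end{equation}
Both sides are polynomials vanishing at $t=-1$, so it is enough to compare their backward differences. By~\eqref{eq:S}, after division by $\binom{t+j}{j}^2$ this amounts to the identity
\[
4j+2-\frac{j^3}{(t+j)^2}=2t+3j+2-\frac{(2t+3j)\,t^2}{(t+j)^2},
\]
which is checked by expanding.

Now set $t=-3/2$ in~\eqref{eq:contig}. We have $S_0=-1/2$, then $S_1=0$, and by induction
\[
S_j(-3/2)\;\geq\;\frac{3j-1}{4j+2}\binom{j-3/2}{j}^2\;\geq\;\frac12\binom{j-3/2}{j}^2
\qquad(j\geq2).
\]
The last binomial coefficient is asymptotic to $j^{-3/2}/\Gamma(-1/2)$. Since $\tau>1$, it follows that $\psi_\pi(\tau,-3/2)\to+\infty$ as $N\to\infty$. For large $N$ the polynomial therefore changes sign between $-2$ and $-3/2$.\qed

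\subsection{Final comments}

Equation~\eqref{eq:S} also provides a small instance of Theorem~\ref{th:bundles}. For two parallel bundles separated by a little arch on each side,
\[
A_{0^m\,01\,0^N1^N\,01\,1^m}=\sum_{i=0}^m\sum_{j=0}^N\binom{i+j}{j}^2 .
\]
The symmetry in $m$ and $N$ agrees with Wieland's theorem. In general this rotation invariance is not visible in Theorem~\ref{th:main}, and a direct proof from the constant term would be welcome.

Our formula is not free of cancellations. The expression of $A_{0^m\pi1^m}$ through FPLs in a triangle~\cite{CKLN,Nad} has only nonnegative terms for large $m$, and we do not know how to pass directly from one to the other. As for the real root conjecture, Theorem~\ref{th:roots} shows that a proof cannot rest only on properties shared by all loop weights near $1$.

\end{document}
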